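\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newfont{\cyr}{wncyr10 scaled 1100}
\newcommand{\Sha}{\mbox{\cyr{X}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fN}{\mathfrak N}
\newcommand{\p}{\mathfrak p}
\newcommand{\f}{\boldsymbol f}
\newcommand{\one}{\mathbf 1}
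\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Hf}{H^1_{\mathrm f}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Ranks in Coleman families via modular symbols]{On Shafarevich--Tate groups and analytic ranks\\in Coleman families: a proof via modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a weight $2$ newform on $\Gamma_0(N)$, with $N$ square-free. By theorems of Pati, Ponsinet and Vigni, for almost all primes $p$ the property of having rank $0$ or $1$ and finite $p$-primary Shafarevich--Tate group passes from $f$ to the members of weight $k\equiv2\pmod{2(p-1)}$ of a $p$-adic Coleman family through $f$, and so does analytic rank $0$ or $1$ if certain height pairings are non-degenerate. We give a short proof of these theorems in which no Galois representation, cohomology class or $L$-value is interpolated. An elementary computation with the Hecke operator at $p$ shows that the Heegner class and the central $L$-value in weight $k$ are congruent, up to an explicit factor, to those of $f$. In rank $0$ the hypothesis on heights is not needed.
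\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to give a short proof of the two main theorems of Pati--Ponsinet--Vigni (\cite{PPV}), according to which the rank of a weight $2$ newform, when it is at most $1$, is inherited by higher weight members of a Coleman family. We begin by stating these results in the form in which we prove them.

Fix a newform $f\in S_2(\Gamma_0(N))$ with $N$ square-free; write $A_f$ for its abelian variety and $d_f$ for the dimension of $A_f$. Given a prime $p\nmid N$ and a prime $\fP$ of $\bar\Q$ above $p$, let $\alpha$ be a root of $X^2-a_p(f)X+p$ of least $\fP$-adic valuation. Let $\f_U$ be a Coleman family, over an open disc $U$ in weight space, through the corresponding $p$-stabilization of $f$, and set
\[ \mathscr K_U:=\bigl\{k\in U\cap\Z\mid k\geq4,\ k\equiv2\ (\mathrm{mod}\ 2(p-1))\bigr\}. \]
For $k\in\mathscr K_U$, the weight $k$ member of $\f_U$ is a $p$-stabilization of a newform $f_k^\flat\in S_k(\Gamma_0(N))$. We are concerned with
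\begin{itemize}
\item the rank $r_{\alg,\fP}(f_k^\flat)$ of the image of its $\fP$-adic Abel--Jacobi map over $\Q$;
\item its $\fP$-primary Shafarevich--Tate group $\Sha_\fP(f_k^\flat/\Q)$;
\item the order $r_\an(f_k^\flat)$ of $L(f_k^\flat,s)$ at $s=k/2$.
\end{itemize}
In \cite{PPV} the disc $U$ is taken small enough and $f$ is assumed non-ordinary at $\fP$ (\cite[Assumption 5.4]{PPV}), ordinary primes being the subject of \cite{Vigni}. We treat both kinds of primes. If $a_p(f)\equiv\pm1\pmod\fP$, then we too take $U$ small enough. In every other case, and so at all non-ordinary primes, $U$ may be any disc over which the family is defined.

\begin{theoremA}
Let $r\in\{0,1\}$ and assume that $A_f(\Q)$ has rank $rd_f$. For $p$ outside a finite set, the finiteness of $\Sha_\fP(A_f/\Q)$ implies that
\[ r_{\alg,\fP}(f_k^\flat)=r\quad\text{and}\quad\#\Sha_\fP(f_k^\flat/\Q)<\infty\quad\text{for every $k\in\mathscr K_U$}. \]
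\end{theoremA}

The second result concerns analytic ranks. Its rank $1$ part depends, as in \cite{PPV}, on the non-degeneracy of the height pairing in S.-W. Zhang's formula, which is recalled in \S\ref{zhang-subsec}.

\begin{theoremB}
For $p$ outside a finite set and every $k\in\mathscr K_U$, the following hold.
\begin{enumerate}
\item If $r_\an(f)=0$, then $r_\an(f_k^\flat)=0$.
\item If $r_\an(f)=1$ and Zhang's pairing in weight $k$ is non-degenerate, then $r_\an(f_k^\flat)=1$.
\end{enumerate}
\end{theoremB}

Part (1) is slightly stronger than its counterparts in \cite{PPV}, which either assume non-degeneracy or (in Appendix A there) allow finitely many exceptional weights.

The heart of both theorems is a non-vanishing statement in weight $k$. In \cite{PPV} it is deduced from the interpolation of generalized Heegner cycles by B\"uy\"ukboduk--Lei (\cite{BL}). This calls for the big Galois representation of $\f_U$, for Perrin-Riou's exponential map and for a separate argument to control denominators. Our strategy is to compare weight $k=2m+2$ with weight $2$ directly. The Heegner class and the central $L$-value of $g=f_k^\flat$ are built like their weight $2$ analogues, with an extra coefficient $Q^m$. Here $Q$ is a binary quadratic form: a norm form in the first case and $XY$ in the second. Since $p-1$ divides $m$, the function $Q^m$ takes only the values $0$ and $1$ modulo $p$. Since $a_p(g)$ has valuation less than $1$, applying the Hecke operator at $p$ once shows that, modulo $\fP$, the modular symbol of $g$ depends only on this function (Lemma \ref{contraction-lemma}). Applying it twice brings us to the constant function $1$, that is, to weight $2$ (Proposition \ref{theta-prop}). At a non-ordinary prime, the outcome is that the two invariants of $g$ are congruent up to sign to those of $f$ (Theorem \ref{congruence-thm}). The family serves only to supply congruences between Fourier coefficients.

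Non-vanishing is converted into Theorems A and B by results of Nekov\'a\v r, Kato and Zhang, and by Sweeting's converse theorem in weight $2$. Each of these is a statement about a single newform, and all but Kato's are invoked for the same purpose in \cite{PPV}. No result proved in \cite{BL}, \cite{PPV} or \cite{Vigni} is used.

We end with the sources of our ideas. Viewing polynomials modulo $p$ as functions in order to lower the weight goes back to Ash--Stevens (\cite{AS}). For ordinary forms, Lemma \ref{contraction-lemma} is the familiar contraction argument of Hida theory. That it survives in slope less than $1$ underlies the work of Buzzard--Gee on reductions of crystalline representations (\cite{BG}), and \S\ref{symbol-subsec} is a global variant of their computation. The closest global result known to us is due to Pollack--Weston (\cite{PW}), who relate the modular symbol of a form of small slope to one of weight $2$, by way of level $Np$ and multiplicity one modulo $p$, in order to study Mazur--Tate elements. The description of Heegner classes by vectors in a coefficient sheaf is Nekov\'a\v r's (\cite{Nek2}), and varying such vectors $p$-adically is the method of Jetchev--Loeffler--Zerbes (\cite{JLZ}); see also \cite{Ota} for Hida families. For congruences of $L$-values and of Heegner points in a fixed weight, see \cite{Vatsal} and \cite{KrizLi}. The recent paper \cite{Vigni2} treats Hida families through forms of higher weight, again by interpolation.

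\subsection{Notation and conventions}

We regard $\bar\Q$ as a subfield of $\C$ and, by means of $\fP$, of $\bar\Q_p$. The valuation $v$ on $\bar\Q_p$ satisfies $v(p)=1$. Newforms are normalized and, unless they are quadratic twists, have level $\Gamma:=\Gamma_0(N)$. We write $\Q_g$ for the Hecke field of a newform $g$ and $\varepsilon(g)$ for its root number. We let $L/\Q_p$ be a finite extension containing the Hecke fields under discussion, with valuation ring $\cO$ and uniformizer $\varpi$. The letter $\ell$ denotes a prime.

We always assume that $p\nmid\#\GL_2(\Z/N\Z)$; as $N\geq11$, this forces $p\nmid6N$. The finite set excluded by the words ``almost all $p$'' never depends on $\fP$, $L$, $U$ or $k$.

\section{Modular symbols and Galois representations}

This section collects standard facts; see \cite{AS}, \cite{Deligne} and \cite{Merel}.

\subsection{Modular symbols}

\subsubsection{Hecke operators}

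Let $\Sigma$ be the monoid of integral $2\times2$ matrices that are upper triangular modulo $N$ and have positive determinant prime to $N$. It is stable under $\gamma\mapsto\gamma^\iota:=\det(\gamma)\gamma^{-1}$. It acts on the group $\Delta_0$ of degree $0$ divisors on $\mathbb P^1(\Q)$, and on functions of a column vector by $\gamma w:=w\circ\gamma^\iota$. For a $\Sigma$-module $W$, the module of \emph{modular symbols} is the module of coinvariants
\[ M(W):=(\Delta_0\otimes_\Z W)_\Gamma. \]
The functor $M$ is right exact. For $\ell\nmid N$, let $\Sigma_\ell\subset\Sigma$ be the set of matrices of determinant $\ell$. Taking the kernel modulo $\ell$ identifies $\Gamma\backslash\Sigma_\ell$ with the set of lines in $\F_\ell^2$, and the Hecke operator at $\ell$ is
\[ T(\ell)[D\otimes w]:=\sum_{\gamma\in\Gamma\backslash\Sigma_\ell}[\gamma D\otimes\gamma w]. \]
In weight $k=2m+2$ one takes for $W$ the module $\cP$ of homogeneous polynomials of degree $2m$ in $\cO[X,Y]$. In weight $2$ this is the trivial module $\cO$.

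\subsubsection{Galois action}

Let $\cY$ be the moduli stack over $\Q$ of pairs $(E,C)$, where $E$ is an elliptic curve and $C$ is a cyclic subgroup of order $N$. It is the quotient of the affine curve $Y(N)$ by a group of order prime to $p$, so its $p$-adic cohomology is obtained from that of $Y(N)$ by taking invariants. Over $\C$, the monodromy of the Tate module $\Ta_p(E)$ is the standard action of $\Gamma$ on $\Z_p^2$; an isogeny of degree $\ell$ is given by some $\gamma\in\Sigma_\ell$, and its dual by $\gamma^\iota$.

We regard $\cP$ as the lisse sheaf on $\cY$ whose stalk at $(E,C)$ consists of the homogeneous polynomial maps $\Ta_p(E)\to\cO(m)$ of degree $2m$. Let $W$ be $\cO$, $\cP$ or the quotient $\cF$ of $\cP$ introduced in \S\ref{symbol-subsec}. Then $M(W)$ is the first Borel--Moore homology group of $\cY(\C)$ with coefficients in $W$, so Poincar\'e duality gives an isomorphism
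\[ M(W)\simeq H^1_{\text{\'et}}\bigl(\cY_{\bar\Q},W(1)\bigr), \]
natural in $W$. Under it, $T(\ell)$ is induced by the finite \'etale correspondence of $\ell$-isogenies $\gamma$, acting on coefficients by $w\mapsto w\circ\gamma^\iota$. Thus $G_\Q$ acts on $M(W)$ and commutes with $T(\ell)$ for all $\ell\nmid N$, including $\ell=p$.

\subsection{Galois representations and central values of newforms}

Let $g$ be a newform of weight $k=2m+2\geq2$. Let $V_g$ be the largest quotient of $M(\cP)\otimes_\cO L$ on which $T(\ell)=a_\ell(g)$ for all $\ell\nmid N$. It is the self-dual twist of Deligne's two-dimensional representation: an arithmetic Frobenius at $\ell\nmid Np$ has trace $a_\ell(g)\ell^{-m}$ and determinant $\ell$. The image of $M(\cP)$ in $V_g$ is a $G_\Q$-stable lattice $T_g$, and we write
\[ \phi_g:M(\cP)\twoheadrightarrow T_g \]
for the projection. With $D_0:=(\infty)-(0)$, set $\lambda_g:=\phi_g[D_0\otimes(XY)^m]\in T_g$.

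\begin{lemma} \label{L-lemma}
$\lambda_g\neq0$ if and only if $L(g,k/2)\neq0$.
\end{lemma}

\begin{proof}
The vector space $V_g$ and the element $\lambda_g$ are defined over $\Q_g$, so we may extend scalars to $\C$ instead of $L$. By the Eichler--Shimura isomorphism, the dual of $V_g$ is then spanned by $[D\otimes P]\mapsto\int_Dg(z)P(z,1)\,dz$ and its complex conjugate. Finally, $\int_0^{i\infty}g(z)z^m\,dz=m!\,(i/2\pi)^{m+1}L(g,m+1)$.
\end{proof}

\subsection{Algebraic ranks and Shafarevich--Tate groups}

Suppose that $k\geq4$ and let $\tilde{\mathcal E}$ be the Kuga--Sato variety of weight $k$ over $X(N)$. For a number field $F$, the Abel--Jacobi map
\[ \Phi_{g,F}:\CH^{m+1}(\tilde{\mathcal E}/F)_0\otimes L\longrightarrow\Hf(F,V_g) \]
goes from homologically trivial cycles to the Bloch--Kato Selmer group, and $r_{\alg,\fP}(g)$ is the dimension of the image of $\Phi_{g,\Q}$. The group $\Sha_\fP(g/\Q)$ is the quotient of the $\fP$-primary Selmer group by the divisible subgroup that comes from this image (\cite{Nek}, \cite[\S2.2]{PPV}). It is cofinitely generated, of corank $\dim\Hf(\Q,V_g)-r_{\alg,\fP}(g)$, whence
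\begin{equation} \label{sha-eq}
\#\Sha_\fP(g/\Q)<\infty\iff r_{\alg,\fP}(g)=\dim\Hf(\Q,V_g).
\end{equation}
These dimensions do not depend on the choice of $L$.

\section{Coleman families and congruences of newforms}

Here we isolate the only property of Coleman families that we need.

\subsection{Newforms close to $f$}

\begin{definition} \label{close-def}
Let $g$ be a newform of weight $k\geq4$ and put
\[ a:=a_p(g),\qquad\delta:=a^2-1,\qquad\eta:=3v(\delta). \]
We say that $g$ is \emph{close to $f$} if $\delta\neq0$ and
\begin{itemize}
\item[(C1)] $v(a)<1$;
\item[(C2)] $k\equiv2\pmod{2(p-1)p^{\lfloor\eta\rfloor}}$;
\item[(C3)] $v\bigl(a_\ell(g)-a_\ell(f)\bigr)>\eta$ for all $\ell\neq p$.
\end{itemize}
\end{definition}

Unless $a\equiv\pm1\pmod\fP$, we have $\eta=0$. Then (C2) and (C3) say only that $k\equiv2\pmod{2(p-1)}$ and that $g$ is congruent to $f$ modulo $\fP$ away from $p$.

\subsection{Specializations of a Coleman family}

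We use the conventions of \cite[\S3.1.2]{PPV}. The family $\f_U$ is a $q$-expansion with coefficients in the ring $\Lambda_U\simeq\cO[[t]]$ of analytic functions on $U$ bounded by $1$, and $a_p(\f_U)$ is invertible in $\Lambda_U[1/p]$. Its classical specializations $f_k$ are taken to be $N$-new with trivial character, and $f_2$ is the $p$-stabilization of $f$ with $a_p(f_2)=\alpha$. Note that $v(\alpha)\leq1/2$.

As $\varpi$ is a prime element of $\Lambda_U$, the function $a_p(\f_U)$ is a power of $\varpi$ times a unit. Hence $\alpha_k:=a_p(f_k)$ has valuation $v(\alpha)$ for all $k$. If $k\in\mathscr K_U$, then $f_k$ is classical, since $v(\alpha)<k-1$ (\cite{Coleman}), and old at $p$, since $v(\alpha)\neq(k-2)/2$. It is therefore a $p$-stabilization of a newform $f_k^\flat$, with
\begin{equation} \label{ap-eq}
a_p(f_k^\flat)=\alpha_k+p^{k-1}/\alpha_k,\qquad a_\ell(f_k^\flat)=a_\ell(f_k)\quad(\ell\neq p).
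\end{equation}

\begin{proposition} \label{family-prop}
If $a_p(f)\not\equiv\pm1\pmod\fP$, then $f_k^\flat$ is close to $f$ for every $k\in\mathscr K_U$. In general, this holds once $U$ is replaced by a small enough disc around $2$.
\end{proposition}

\begin{proof}
Every $h\in\Lambda_U$ satisfies $v(h(k)-h(2))\geq v(t(k)-t(2))>0$. Let $g=f_k^\flat$. By \eqref{ap-eq}, we have $v(a)=v(\alpha)<1$ and $a\equiv\alpha\equiv a_p(f)\pmod\varpi$. In the first case $\eta=0$, and (C1)--(C3) follow.

In general, let $k\in\mathscr K_U$ tend to $2$ in $U$. Then $k-2$ becomes divisible by any given power of $p$, so $a\to\alpha$ by \eqref{ap-eq}, while $a_\ell(g)\to a_\ell(f)$ uniformly in $\ell\neq p$. As $\alpha$ has complex absolute value $\sqrt p$, we have $\alpha^2\neq1$. Thus $\eta$ is eventually equal to the finite constant $3v(\alpha^2-1)$, and (C2) and (C3) eventually hold.
\end{proof}

\section{Heegner classes and choice of $p$}

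From now on, except in \S\ref{A-subsec}, we assume that $r:=r_\an(f)\in\{0,1\}$.

\subsection{Heegner classes}

This subsection is needed only when $r=1$, which we suppose.

\subsubsection{Heegner points} \label{points-subsubsec}

Fix an imaginary quadratic field $K$, of odd discriminant $D_K<-4$ and character $\chi_K$, in which the primes dividing $N$ split and such that $L(f\otimes\chi_K,1)\neq0$. It exists by \cite[p.~543, Theorem]{BFH}, where one may ask that $2$ split as well. Write $N\cO_K=\fN\bar\fN$ with $\cO_K/\fN\simeq\Z/N\Z$. Let $S_\fN$ be the finite set of points $(E,E[\fN])$ of $\cY(\bar\Q)$ such that $E$ has complex multiplication by $\cO_K$. It is a $G_K$-orbit, and $S:=S_\fN\sqcup S_{\bar\fN}$ is a $G_\Q$-orbit.

By the Gross--Zagier formula (\cite[Ch.~I, Theorem 6.3]{GZ}), the image $P_K\in A_f(K)$ of $\sum_{s\in S_\fN}((s)-(\infty))$ is not torsion. The Fricke involution carries $S_\fN$ to $S_{\bar\fN}$ and acts on $A_f$ as $-\varepsilon(f)=1$, and cuspidal divisor classes are torsion. Hence the image $P_\Q\in A_f(\Q)$ of $\sum_{s\in S}((s)-(\infty))$ equals $2P_K$ up to torsion. In particular, $P_\Q$ is not torsion.

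\subsubsection{Divisors with coefficients}

Set $\Div(W):=\bigoplus_sW_s$, the sum of the stalks of $W$ at all the points $s$ with complex multiplication by an order of $K$. These points have automorphism group $\{\pm1\}$, which acts trivially on $W_s$. Since $Y(N)$ is affine, a finite $G_\Q$-stable set $S'$ of such points has a localization sequence
\[ 0\longrightarrow M(W)\longrightarrow H^1_{\text{\'et}}\bigl(\cY_{\bar\Q}\smallsetminus S',W(1)\bigr)\longrightarrow\bigoplus_{s\in S'}W_s\longrightarrow0. \]
The connecting homomorphisms define a map
\[ \AJ:\Div(W)^{G_\Q}\longrightarrow H^1\bigl(\Q,M(W)\bigr), \]
natural in $W$. Localization sequences are compatible with pullback and trace along finite \'etale maps, so $\AJ$ commutes with $T(\ell)$ for all $\ell\nmid N$. Here $T(\ell)(s,w)=\sum_\gamma(\gamma s,w\circ\gamma^\iota)$, where $\gamma$ runs over the $\ell+1$ isogenies of degree $\ell$ with source $s$.

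\subsubsection{The class $y_g$}

For $s=(E,C)\in S$, the Weil pairing gives a quadratic form
\[ Q_s:\Ta_p(E)\longrightarrow\Z_p(1),\qquad u\longmapsto\bigl\langle u,\sqrt{D_K}\,u\bigr\rangle. \]
Let $g$ be a newform of weight $2m+2$ with $m\geq0$ even. An element $\sigma\in G_\Q$ sends $Q_s$ to $\pm Q_{\sigma s}$, so we may define
\[ y_g:=\phi_g\Bigl(\AJ\sum_{s\in S}(s,Q_s^m)\Bigr)\in H^1(\Q,T_g). \]
If $m>0$, let $z_s$ be the Heegner cycle on $\tilde{\mathcal E}$ attached to $s$ (\cite[\S5]{Nek}). Up to a rational normalizing factor, it is obtained by applying Scholl's projector to the $m$-th power of the graph of $\sqrt{D_K}$ in each of the fibres $E^{2m}$ above $s$. Put $z_K:=\sum_{s\in S_\fN}z_s$. Nekov\'a\v r's Heegner class is $y_{g,K}:=\Phi_{g,K}(z_K)$.

\begin{proposition} \label{cycle-prop}
If $m>0$, then $\cores_{K/\Q}(y_{g,K})=\Phi_{g,\Q}(\tr_{K/\Q}z_K)=c\,y_g$ in $H^1(\Q,V_g)$, for some $c\in\Q^\times$.
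\end{proposition}

\begin{proof}
For a cycle that is supported in smooth fibres and fixed by Scholl's projector, the Abel--Jacobi image is obtained by applying $\AJ$ to its cohomology classes in those fibres (\cite[II.2.4]{Nek2}). The component in $H^1(E)\otimes H^1(E)(1)$ of the class of the graph of $\sqrt{D_K}$ is, up to sign, the symmetric bilinear form $\langle u,\sqrt{D_K}\,u'\rangle$. The projector kills the other K\"unneth components and symmetrizes the $m$-th tensor power of this one. So the class of $z_s$ is $c\,Q_s^m$, with $c\in\Q^\times$ independent of $s$.
\end{proof}

\subsection{Choice of $p$}

\begin{proposition} \label{choice-prop}
For almost all $p$, the following hold:
\begin{enumerate}
\item $\ker\phi_f=\sum_{\ell\nmid Np}\bigl(T(\ell)-a_\ell(f)\bigr)M(\cO)$;
\item the representation $T_f/\varpi T_f$ is irreducible;
\item if $r=0$, then $\lambda_f\notin\varpi T_f$;
\item if $r=1$, then $p\nmid D_K$ and $y_f\notin\varpi H^1(\Q,T_f)$.
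\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the ring of integers of $\Q_f$ and let $M_f$ be the quotient of the finitely generated $R$-module $M(R)$ by $\sum_{\ell\nmid N}(T(\ell)-a_\ell(f))M(R)$. Finitely many $\ell$ suffice in this sum. If $p$ is not one of them and $M_f$ has no $p$-torsion, then $T_f=M_f\otimes_R\cO$ and (1) holds. Part (2) is \cite[Theorem 2.1]{Ribet}, since an odd irreducible representation in odd characteristic is absolutely irreducible.

A non-torsion element of a finitely generated $R$-module is non-zero modulo almost every prime of $R$. By Lemma \ref{L-lemma}, this applies to the class of $D_0$ in $M_f$ when $r=0$, which proves (3).

For (4), replace $A_f$ by an isogenous variety on which $R$ acts. The $R$-modules $M_f$ and $H_1(A_f(\C),\Z)$ both receive a map from $H_1(X_0(N)(\C),R)$, and over $\Q_f$ both maps become the projection to the $f$-eigenquotient. Hence $T_f=\Ta_p(A_f)\otimes_{R\otimes\Z_p}\cO$ for almost all $p$. On divisors of degree $0$, the map $\AJ$ is induced, up to sign, by the Kummer map of $J_0(N)$. Fix $\ell\nmid N$ and apply this to the divisor
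\[ (T(\ell)-\ell-1)\sum_{s\in S}(s)=(T(\ell)-\ell-1)\sum_{s\in S}\bigl((s)-(\infty)\bigr). \]
The number $a_\ell(f)-\ell-1$ is non-zero, so it is a unit in $\cO$ for almost all $p$, and then $\pm y_f$ is the Kummer class of $P_\Q$. By the Mordell--Weil theorem and \S\ref{points-subsubsec}, for almost all primes $\mathfrak l$ of $R$ the point $P_\Q$ is non-zero in $A_f(\Q)/\mathfrak lA_f(\Q)$. This group injects into $H^1(\Q,A_f[\mathfrak l])$, and (4) follows.
\end{proof}

\section{Reduction to weight $2$} \label{key-sec}

This section contains the main argument. We fix $p$ as in Proposition \ref{choice-prop} and a newform $g$ of weight $k=2m+2$ that is close to $f$. With $a$, $\delta$, $\eta$ as in Definition \ref{close-def}, put
\[ n:=\lfloor\eta\rfloor+1,\qquad I:=\varpi\delta^3\cO=\{b\in\cO\mid v(b)>\eta\}. \]
In the non-ordinary case, which the reader may wish to keep in mind, $\delta$ is a unit, $n=1$ and $I=\varpi\cO$. In all cases $v(a)=0$ or $\eta=0$, so (C1) gives $(p/a)^n\in I$. By (C2), the integer $m$ is a positive multiple of $(p-1)p^{n-1}$. In particular, $m$ is even, $m\geq n$ and
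\begin{equation} \label{fermat-eq}
b^m\equiv1\ \ \text{for $b\in\Z_p^\times$},\qquad b^m\equiv0\ \ \text{for $b\in p\Z_p$}\pmod{p^n}.
\end{equation}

\subsection{The modular symbol of $g$ modulo $I$} \label{symbol-subsec}

\subsubsection{From polynomials to functions}

\begin{lemma} \label{contraction-lemma}
Let $1\leq j\leq2m$. If $P\in\cP$ takes values in $p^j\cO$ on $\Z_p^2$, then $\phi_g[D\otimes P]\in(p/a)^jT_g$ for all $D\in\Delta_0$.
\end{lemma}

\begin{proof}
We have $a^j\phi_g[D\otimes P]=\phi_g\bigl(T(p)^j[D\otimes P]\bigr)$, which is a sum of terms $\phi_g[\gamma D\otimes\gamma P]$ with $\det\gamma=p^j$. So it is enough to show that $\gamma P\in p^j\cP$ for such $\gamma$. If $p$ divides the matrix $\gamma$, then $\gamma P\in p^{2m}\cP$ by homogeneity. Otherwise $\gamma^\iota$ has elementary divisors $1$ and $p^j$. Modulo $p^j$ it is then of the form $u\mapsto l(u)u_0$, for an integral linear form $l$ and some $u_0\in\Z^2$. Hence $\gamma P\equiv P(u_0)\,l^{2m}\equiv0\pmod{p^j\cP}$.
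\end{proof}

Let $\cF$ be the image of $\cP$ in the $\Sigma$-module of functions $\Z_p^2\to\cO/p^n\cO$. By \eqref{fermat-eq}, the $m$-th Tate twist is canonically trivial modulo $p^n$. So $\cF$ is a quotient sheaf of $\cP$ whose stalks consist of functions $\Ta_p(E)\to\cO/p^n\cO$. By Lemma \ref{contraction-lemma} with $j=n$ and the right exactness of $M$, the map $\phi_g$ induces a $G_\Q$-equivariant map
\[ \bar\phi_g:M(\cF)\longrightarrow T_g/IT_g,\qquad\bar\phi_g\circ T(\ell)=a_\ell(g)\,\bar\phi_g\quad(\ell\nmid N). \]

\subsubsection{From functions to constants}

Let $\one$ be the characteristic function of $\Z_p^2\smallsetminus p\Z_p^2$. For a line $x\subset\F_p^2$, let $e_x$ be the characteristic function of the set of vectors that reduce to a non-zero element of $x$. These functions belong to $\cF$. Indeed, by \eqref{fermat-eq}, $\one$ is the image of $Q^m$ for any quadratic form $Q$ that is anisotropic modulo $p$, and $\one-e_x$ is the image of $l^{2m}$ for any linear form $l$ with kernel $x$ modulo $p$.

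Let $\gamma\in\Sigma_p$ have kernel $x$ and image $x'$ modulo $p$. Then $\gamma^\iota$ has kernel $x'$ and image $x$, so
\begin{equation} \label{gamma-eq}
\gamma e_x=\one-e_{x'},\qquad\gamma e_y=0\quad(y\neq x).
\end{equation}
Consequently, only one coset contributes to $T(p)[D\otimes e_x]$, and
\begin{equation} \label{Tp-eq}
T(p)[D\otimes e_x]=[\gamma D\otimes(\one-e_{x'})].
\end{equation}
The function $\one$ is a global section of $\cF$ over $\cY$. It defines a map of sheaves $\cO\to\cF$, hence a $G_\Q$-equivariant map
\[ \psi:M(\cO)\longrightarrow T_g/IT_g,\qquad\psi[D]:=\bar\phi_g[D\otimes\one]. \]

\begin{proposition} \label{theta-prop}
There are $\cO[G_\Q]$-linear maps $\theta:T_f/IT_f\to T_g/IT_g$ and $\theta':T_g/IT_g\to T_f/IT_f$ such that $\psi=\theta\circ\phi_f$ and $\theta'\circ\theta=\delta^2$.
\end{proposition}

\begin{proof}
Matrices of determinant prime to $p$ fix $\one$. So for $\ell\nmid Np$ we get $\psi\circ T(\ell)=a_\ell(g)\psi=a_\ell(f)\psi$, by (C3). Part (1) of Proposition \ref{choice-prop} now yields $\theta$.

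We claim that $\delta$ kills the cokernel of $\theta$. Apply \eqref{Tp-eq} to $\gamma$ and $D$, and then to $\gamma^\iota$ and $\gamma D$. Since $\gamma^\iota\gamma D=D$, we find
\[ a\,\bar\phi_g[D\otimes e_x]=\psi[\gamma D]-\bar\phi_g[\gamma D\otimes e_{x'}],\qquad a\,\bar\phi_g[\gamma D\otimes e_{x'}]=\psi[D]-\bar\phi_g[D\otimes e_x], \]
and therefore
\[ \delta\,\bar\phi_g[D\otimes e_x]=a\,\psi[\gamma D]-\psi[D]. \]
It remains to see that the elements $\bar\phi_g[D\otimes e_x]$ generate $T_g/IT_g$. As $p-1$ divides $2m$, the function defined by any $P\in\cP$ is congruent modulo $p$ to a linear combination of the $e_x$. Since $\phi_g$ is onto and $p/a\in\varpi\cO$, Lemma \ref{contraction-lemma} with $j=1$ shows that these elements generate $T_g/\varpi T_g$. Nakayama's lemma proves the claim.

The source and target of $\theta$ are free of rank $2$ over $\cO/I$. By the Smith normal form, the kernel of $\theta$ is isomorphic to its cokernel as an $\cO$-module, so it too is killed by $\delta$. We may thus define $\theta'(w):=\delta w'$, where $w'$ is any element with $\theta(w')=\delta w$.
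\end{proof}

\subsection{Congruences and non-vanishing}

In the next statement, elements and cohomology classes are reduced modulo $I$.

\begin{theorem} \label{congruence-thm}
We have $(a+1)\lambda_g=(a-1)\theta(\lambda_f)$ in $T_g/IT_g$. If $r=1$, then in $H^1(\Q,T_g/IT_g)$ we have
\[ y_g=\theta(y_f)\ \ \text{if $p$ is inert in $K$},\qquad(a+1)y_g=(a-1)\theta(y_f)\ \ \text{if $p$ splits in $K$}. \]
\end{theorem}

\begin{proof}
Let $x$ and $x'$ be the coordinate axes of $\F_p^2$. By \eqref{fermat-eq}, the image of $(XY)^m$ in $\cF$ is $\one-e_x-e_{x'}$. Consider the elements $Z:=[D_0\otimes(XY)^m]$ and $Z_\one:=[D_0\otimes\one]$ of $M(\cF)$. The matrices $\mathrm{diag}(p,1)$ and $\mathrm{diag}(1,p)$ fix $D_0$, so \eqref{Tp-eq} shows that $T(p)$ sends $[D_0\otimes(e_x+e_{x'})]$ to $[D_0\otimes(2\cdot\one-e_x-e_{x'})]$. In other words,
\begin{equation} \label{Z-eq}
T(p)(Z_\one-Z)=Z_\one+Z.
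\end{equation}
Applying $\bar\phi_g$ gives $a(\theta(\lambda_f)-\lambda_g)=\theta(\lambda_f)+\lambda_g$, which is the first assertion.

Now let $r=1$ and consider instead the elements $Z:=\sum_{s\in S}(s,Q_s^m)$ and $Z_\one:=\sum_{s\in S}(s,\one)$ of $\Div(\cF)$. By the naturality of $\AJ$, the map $\bar\phi_g\circ\AJ$ sends them to $y_g$ and $\theta(y_f)$. For $s=(E,C)$, a non-zero vector of $E[p]$ is a zero of $Q_s$ modulo $p$ exactly when it is an eigenvector of $\sqrt{D_K}$. If $p$ is inert, there is no such vector, so $Z=Z_\one$ by \eqref{fermat-eq}.

If $p\cO_K=\p\bar\p$, the eigenlines are $E[\p]$ and $E[\bar\p]$, so $Q_s^m=\one-e_{E[\p]}-e_{E[\bar\p]}$ in $\cF_s$. The isogeny $\gamma:E\to E':=E/E[\p]$ maps $E[p]$ onto $E'[\bar\p]$. By \eqref{gamma-eq},
\[ T(p)\bigl(s,e_{E[\p]}\bigr)=\bigl(\gamma s,\one-e_{E'[\bar\p]}\bigr), \]
and $s\mapsto\gamma s$ is a permutation of $S$. The same holds with $\p$ and $\bar\p$ exchanged. Summing over $S$ gives \eqref{Z-eq} again, and we conclude by applying $\bar\phi_g\circ\AJ$.
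\end{proof}

\begin{theorem} \label{nonzero-thm}
If $r=0$, then $L(g,k/2)\neq0$. If $r=1$, then $\Phi_{g,\Q}(\tr_{K/\Q}z_K)\neq0$; in particular, $y_{g,K}\neq0$.
\end{theorem}

\begin{proof}
Let $r=0$ and suppose that $\lambda_g=0$. Applying $(a+1)\theta'$ to Theorem \ref{congruence-thm} gives $\delta^3\lambda_f\in IT_f=\varpi\delta^3T_f$, contrary to part (3) of Proposition \ref{choice-prop}. So $\lambda_g\neq0$, and Lemma \ref{L-lemma} applies.

Let $r=1$. By (C3) and \eqref{fermat-eq}, Frobenius elements have the same characteristic polynomials on $T_f/\varpi T_f$ and $T_g/\varpi T_g$. The first representation is irreducible, hence so is the second, by the Chebotarev and Brauer--Nesbitt theorems. Neither has non-zero $G_\Q$-invariants, so $H^1(\Q,T_f)$ and $H^1(\Q,T_g)$ are torsion-free.

Suppose that $y_g=0$. As above, Theorem \ref{congruence-thm} shows that $\delta^3y_f$ vanishes in $H^1(\Q,T_f/IT_f)$, that is, $\delta^3y_f\in\varpi\delta^3H^1(\Q,T_f)$. Cancelling $\delta^3$ contradicts part (4) of Proposition \ref{choice-prop}. Therefore $y_g$ is not torsion, and Proposition \ref{cycle-prop} applies.
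\end{proof}

\section{Shafarevich--Tate groups in Coleman families}

\subsection{Selmer groups of newforms close to $f$}

We recall the two standard bounds for Selmer groups.

\begin{theorem}[Kato, Nekov\'a\v r] \label{euler-thm}
Let $g$ be a newform of weight $k\geq4$ and let $p\nmid2N$.
\begin{enumerate}
\item If $L(g,k/2)\neq0$, then $\Hf(\Q,V_g)=0$.
\item If $y_{g,K}\neq0$, then $\dim\Hf(K,V_g)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), see \cite[Theorem 14.2]{Kato}. For (2), see \cite[Theorem 13.1]{Nek}, together with \cite[II.6.5]{Nek2}, where the further restriction on $p$ made in \cite{Nek} is removed.
\end{proof}

\begin{theorem} \label{sha-thm}
Let $p$ be as in Proposition \ref{choice-prop}. If $g$ is close to $f$, then $r_{\alg,\fP}(g)=r$ and $\Sha_\fP(g/\Q)$ is finite.
\end{theorem}

\begin{proof}
Restriction embeds $\Hf(\Q,V_g)$ into $\Hf(K,V_g)$. For either value of $r$, Theorems \ref{nonzero-thm} and \ref{euler-thm} thus give
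\[ r\leq r_{\alg,\fP}(g)\leq\dim\Hf(\Q,V_g)\leq r, \]
and we conclude by \eqref{sha-eq}.
\end{proof}

\subsection{Proof of Theorem A} \label{A-subsec}

Here we make no assumption on $r_\an(f)$; we recover it from the following converse theorem in weight $2$.

\begin{theorem}[Sweeting] \label{sweeting-thm}
For almost all $p$, and for every imaginary quadratic field $K'$ in which the primes dividing $2Np$ split, the dimension of $\Hf(K',V_f)$ is odd. If it is $1$, then $L(f/K',s)$ has a simple zero at $s=1$.
\end{theorem}

\begin{proof}
As $N$ is square-free, $f$ has no complex multiplication. By \cite[Theorem 3.1]{Ribet}, for almost all $p$ the image of $G_\Q$ in $\GL(T_f)$ contains a conjugate of $\SL_2(\Z_p)$. So does the image of $G_{K'}$, because $\SL_2(\Z_p)$ has no subgroup of index $2$. Since $N>1$ is square-free and $p\geq5$, the hypotheses of \cite[Corollaries B and C]{Sweeting} are met, and these are the two assertions.
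\end{proof}

Suppose that $A_f(\Q)$ has rank $rd_f$ with $r\in\{0,1\}$, that $p$ is as in Theorem \ref{sweeting-thm} and that $\Sha_\fP(A_f/\Q)$ is finite. Then $\dim\Hf(\Q,V_f)=r$. Whatever the sign $\varepsilon(f)$, \cite[p.~543, Theorem]{BFH} provides a field $K'$ as above with $r':=r_\an(f\otimes\chi_{K'})\leq1$. By the theorems of Gross--Zagier and Kolyvagin--Logach\"ev (\cite{GZ}, \cite{KL}), we have $\dim\Hf(\Q,V_f\otimes\chi_{K'})=r'$. Hence $\dim\Hf(K',V_f)=r+r'\leq2$. Theorem \ref{sweeting-thm} gives first $r+r'=1$ and then $r_\an(f)+r'=1$. Thus $r_\an(f)=r$, and Theorem A follows from Proposition \ref{family-prop} and Theorem \ref{sha-thm}.\qed

\section{Analytic ranks in Coleman families}

\subsection{Zhang's formula} \label{zhang-subsec}

Let $r=1$ and let $H$ be the Hilbert class field of $K$. Let $\mathscr V\subset\CH^{m+1}(\tilde{\mathcal E}/H)_0\otimes\R$ be spanned by the cycles $z_s$, for $s\in S_\fN$, and their translates under the Hecke operators prime to $N$. By \emph{Zhang's pairing in weight $k$} we mean the Gillet--Soul\'e height pairing $\langle\cdot,\cdot\rangle_{\mathrm{GS}}$ on $\mathscr V$ defined in \cite{Zhang}. It is symmetric and $\Gal(H/K)$-invariant, and the Hecke operators are self-adjoint for it. Zhang's results concern the quotient of $\mathscr V$ by the radical of the pairing; when the radical is zero, they read as follows.

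\begin{theorem}[S.-W. Zhang] \label{zhang-thm}
Suppose that the pairing is non-degenerate. Then $\mathscr V$ is a finite direct sum of Hecke eigenspaces. For every newform $g$ of weight $k$, the derivative $L'(g/K,k/2)$ is a non-zero multiple of $\langle z_{K,g},z_{K,g}\rangle_{\mathrm{GS}}$, where $z_{K,g}$ is the $g$-component of $z_K$.
\end{theorem}

\begin{proof}
See \cite[Theorem 0.3.1 and Corollary 0.3.2]{Zhang}.
\end{proof}

\subsection{Proof of Theorem B}

Let $p$ be as in Proposition \ref{choice-prop} and let $k\in\mathscr K_U$. By Proposition \ref{family-prop}, the newform $g:=f_k^\flat$ is close to $f$. Part (1) is thus contained in Theorem \ref{nonzero-thm}.

For part (2), extend $\Phi_{g,H}$ to an $\R$-linear map $\mathscr V\to H^1(H,V_g)\otimes_{\Q_g}\R$. This map kills every eigenspace other than that of $g$. It does not kill $z_K$, by Theorem \ref{nonzero-thm} and the injectivity of restriction from $K$ to $H$. Hence $z_{K,g}\neq0$. Since $\Gal(H/K)$ permutes the cycles $z_s$ transitively, $z_{K,g}$ spans the $\Gal(H/K)$-invariant part of the $g$-eigenspace. This line is an orthogonal direct summand of $\mathscr V$, so $\langle z_{K,g},z_{K,g}\rangle_{\mathrm{GS}}\neq0$. By Theorem \ref{zhang-thm}, $L'(g/K,k/2)\neq0$.

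Finally, $N$ is square-free and $m$ is even, so Atkin--Lehner theory, (C3) and \eqref{fermat-eq} give
\[ \varepsilon(g)=(-1)^{m+1}\prod_{\ell\mid N}\bigl(-a_\ell(g)\ell^{-m}\bigr)\equiv-\prod_{\ell\mid N}\bigl(-a_\ell(f)\bigr)=\varepsilon(f)=-1\pmod\varpi. \]
As $p$ is odd, $\varepsilon(g)=-1$ and $L(g,k/2)=0$. Therefore
\[ L'(g,k/2)\,L(g\otimes\chi_K,k/2)=L'(g/K,k/2)\neq0, \]
and $r_\an(g)=1$.\qed

\begin{thebibliography}{99}

\bibitem{AS}
A.~Ash and G.~Stevens, \emph{Modular forms in characteristic $\ell$ and special values of their $L$-functions}, Duke Math. J. \textbf{53} (1986), 849--868.

\bibitem{BFH}
D.~Bump, S.~Friedberg, and J.~Hoffstein, \emph{Nonvanishing theorems for $L$-functions of modular forms and their derivatives}, Invent. Math. \textbf{102} (1990), 543--618.

\bibitem{BL}
K.~B\"uy\"ukboduk and A.~Lei, \emph{Interpolation of generalized Heegner cycles in Coleman families}, J. Lond. Math. Soc. (2) \textbf{104} (2021), 1682--1716.

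\bibitem{BG}
K.~Buzzard and T.~Gee, \emph{Explicit reduction modulo $p$ of certain two-dimensional crystalline representations}, Int. Math. Res. Not. (2009), no.~12, 2303--2317.

\bibitem{Coleman}
R.~F. Coleman, \emph{Classical and overconvergent modular forms}, Invent. Math. \textbf{124} (1996), 215--241.

\bibitem{Deligne}
P.~Deligne, \emph{Formes modulaires et repr\'esentations $\ell$-adiques}, S\'eminaire Bourbaki 1968/69, Exp.~355, Springer, 1971, 139--172.

\bibitem{GZ}
B.~H. Gross and D.~B. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem{JLZ}
D.~Jetchev, D.~Loeffler, and S.~L. Zerbes, \emph{Heegner points in Coleman families}, Proc. Lond. Math. Soc. (3) \textbf{122} (2021), 124--152.

\bibitem{Kato}
K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

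\bibitem{KL}
V.~A. Kolyvagin and D.~Y. Logach\"ev, \emph{Finiteness of the Shafarevich--Tate group and the group of rational points for some modular abelian varieties}, Leningrad Math. J. \textbf{1} (1990), 1229--1253.

\bibitem{KrizLi}
D.~Kriz and C.~Li, \emph{Goldfeld's conjecture and congruences between Heegner points}, Forum Math. Sigma \textbf{7} (2019), e15.

\bibitem{Merel}
L.~Merel, \emph{Universal Fourier expansions of modular forms}, Lecture Notes in Math., vol.~1585, Springer, 1994, 59--94.

\bibitem{Nek}
J.~Nekov\'a\v r, \emph{Kolyvagin's method for Chow groups of Kuga--Sato varieties}, Invent. Math. \textbf{107} (1992), 99--125.

\bibitem{Nek2}
J.~Nekov\'a\v r, \emph{On the $p$-adic height of Heegner cycles}, Math. Ann. \textbf{302} (1995), 609--686.

\bibitem{Ota}
K.~Ota, \emph{Big Heegner points and generalized Heegner cycles}, J. Number Theory \textbf{208} (2020), 305--334.

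\bibitem{PPV}
M.~R. Pati, G.~Ponsinet, and S.~Vigni, \emph{On Shafarevich--Tate groups and analytic ranks in families of modular forms, II. Coleman families}, first posted on arXiv in December 2021.

\bibitem{PW}
R.~Pollack and T.~Weston, \emph{Mazur--Tate elements of nonordinary modular forms}, Duke Math. J. \textbf{156} (2011), 349--385.

\bibitem{Ribet}
K.~A. Ribet, \emph{On $l$-adic representations attached to modular forms. II}, Glasgow Math. J. \textbf{27} (1985), 185--194.

\bibitem{Sweeting}
N.~Sweeting, \emph{Kolyvagin's conjecture, bipartite Euler systems, and higher congruences of modular forms}, arXiv:2012.11771 (numbering as in the version with this title).

\bibitem{Vatsal}
V.~Vatsal, \emph{Canonical periods and congruence formulae}, Duke Math. J. \textbf{98} (1999), 397--419.

\bibitem{Vigni}
S.~Vigni, \emph{On Shafarevich--Tate groups and analytic ranks in families of modular forms, I. Hida families}, arXiv:2001.04310.

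\bibitem{Vigni2}
S.~Vigni, \emph{Analytic rank one propagation in Hida families}, arXiv:2608.13145.

\bibitem{Zhang}
S.-W. Zhang, \emph{Heights of Heegner cycles and derivatives of $L$-series}, Invent. Math. \textbf{130} (1997), 99--152.

\end{thebibliography}

\end{document}
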